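\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Stability and asymptotic shape of the planar Neumann front\\ for the two-phase Stefan problem in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Neumann's planar self-similar solution of the two-phase Stefan problem in $\R^N$, $N\ge2$, attracts every bounded perturbation whose mean absolute value over large balls tends to zero uniformly. We obtain optimal rates for the temperature and for the interface, without smallness or smoothness assumptions. For perturbations concentrated near the initial plane we determine the asymptotic shape of the interface. It is governed by an explicit kernel, which is a superposition of Gauss kernels but is not itself Gaussian.
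\end{abstract}

\section{Introduction}
We consider the two-phase Stefan problem in the enthalpy formulation
\begin{equation}\tag{S}\label{S}
\left\{\begin{array}{ll}
\partial_tw=\Delta\beta(w) & \mbox{in }\ \R^N\times(0,\infty),\\[2pt]
w=w_0 & \mbox{in }\ \R^N\times\{0\},
\end{array}\right.
\end{equation}
where $N\ge2$, $w_0\in L^\infty(\R^N)$, and
\[
\beta(w):=\kappa_+\max\{w-\ell,0\}+\kappa_-\min\{w,0\}.
\]
Here $\ell>0$ is the latent heat and $\kappa_\pm>0$ are the diffusivities of the liquid and the solid. We call $u:=\beta(w)$ the temperature and $\Sigma(t):=\{x:u(x,t)=0\}$ the interface. Any mushy region is contained in $\Sigma(t)$.

If liquid and solid of constant temperatures are brought into contact along a plane, the interface stays planar and moves like $\sqrt t$. This is Neumann's solution, the basic exact solution of the theory (see \cite{Me}). In this paper we settle the question of its nonlinear stability under non-planar perturbations, and we describe how a perturbed interface flattens.
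\medskip

Let us fix the notation. We write $x=(x',x_N)$ and $\kappa:=\max\{\kappa_+,\kappa_-\}$. Balls in $\R^N$ and $\R^{N-1}$ are denoted by $B_R(x)$ and $B_R'(x')$, and
$\Gamma(x',t):=(4\pi t)^{-(N-1)/2}e^{-|x'|^2/4t}$.
Fix $w_-<0$ and $w_+>\ell$, and set
\[
u_\pm:=\beta(w_\pm),\qquad J:=w_+-w_-,\qquad \bar w_0(x_N):=w_\pm\quad\mbox{for }\pm x_N>0.
\]
For $j=0,1,\dots$ and $z\in\R$, define
\[
I_j^\pm(z):=\int_0^\infty r^j\exp(\mp zr-\kappa_\pm r^2)\,dr.
\]
By monotonicity there is exactly one $\alpha\in\R$ such that
\begin{equation}\label{1.1}
p_+-p_-+\frac{\ell\alpha}{2}=0,\qquad\mbox{where}\quad p_\pm:=\frac{|u_\pm|}{2\kappa_\pm I_0^\pm(\alpha)}.
\end{equation}
Define $U$ and $W$ by $U(\alpha)=0$, $\beta(W)=U$, and
\[
U'(z)=p_\pm\exp\left(-\frac{z^2-\alpha^2}{4\kappa_\pm}\right)\quad\mbox{for }\pm(z-\alpha)>0.
\]
Neumann's solution is the solution of \eqref{S} with data $\bar w_0$, namely
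\[
\bar w(x_N,t)=W(x_N/\sqrt t),\qquad \bar u(x_N,t)=U(x_N/\sqrt t).
\]
Its interface is the plane $x_N=\alpha\sqrt t$. We denote the perturbation by $\phi:=w_0-\bar w_0$.
\medskip

The response of Neumann-type solutions to non-planar perturbations was examined on the level of the linearized equations by Rubinstein \cite{Ru} and by Chadam and Ortoleva \cite{CO}; see also \cite{RZ}. Nonlinear convergence to similarity solutions has been studied in one dimension, for instance in \cite{HRR} for a one-phase problem and in \cite{MS} for the porous medium equation. In higher dimensions, Had\v zi\'c and Shkoller \cite{HS} and Had\v zi\'c, Navarro and Shkoller \cite{HNS} proved the global stability of steady states for small smooth temperatures in bounded domains. Quir\'os and V\'azquez \cite{QV} described expanding one-phase solutions in exterior domains.

Planar fronts of the Allen--Cahn equation have a detailed nonlinear theory \cite{MN,MNT}. We know of no counterpart for Neumann's solution when $N\ge2$. Comparison with translates of $\bar w$ keeps the interface in a slab if it starts in one, but does not show that it flattens. Moreover, a weak solution of \eqref{S} need not have a regular interface, so one cannot simply straighten the interface and linearize.
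\medskip

We begin with the kernel that governs the interface. Set
$q_j^\pm:=p_\pm I_{2j}^\pm(\alpha)/I_{2j-1}^\pm(\alpha)$ for $j\ge1$.

\begin{theorem}\label{T1}
There is a unique family $\{\rho_z\}_{z\in\R}$ of probability measures on $[0,\kappa]$ such that, for all $n\ge1$,
\begin{gather}
\ell n\int s^n\,d\rho_\alpha(s)+\sum_\pm\sum_{j=1}^n\binom nj\kappa_\pm^{n-j}q_j^\pm\int(s-\kappa_\pm)^j\,d\rho_\alpha(s)=0,\label{1.2}\\
\int(s-\kappa_\pm)^n\,d\rho_z(s)=\frac{I^\pm_{2n-1}(z)}{I^\pm_{2n-1}(\alpha)}\int(s-\kappa_\pm)^n\,d\rho_\alpha(s)\quad\mbox{if }\pm(z-\alpha)>0.\label{1.3}
\end{gather}
These measures have no atom at $0$, and the kernel
\begin{equation}\label{1.4}
K(x',z,t):=\int\Gamma(x',st)\,d\rho_z(s)
\end{equation}
has the following properties for some $C>0$.
\begin{enumerate}
\item[\rm(1)] $K$ is continuous on $\R^{N-1}\times\R\times(0,\infty)$, $\int K(x',z,t)\,dx'=1$, and
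\[
0<K(x',z,t)\le Ct^{-\frac{N-1}2}\exp\left(-\frac{|x'|^2}{4\kappa t}\right).
\]
\item[\rm(2)] The Fourier transform of $K(\cdot,\alpha,t)$ satisfies
\[
C^{-1}e^{-C|\xi|\sqrt t}\le\widehat K(\xi,\alpha,t)\le Ce^{-|\xi|\sqrt t/C}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Relation \eqref{1.2} gives the moments of $\rho_\alpha$ one after another. The first is
$(\kappa_+q_1^++\kappa_-q_1^-)/(\ell+q_1^++q_1^-)$,
and it is the effective diffusivity of long waves on the interface. By assertion (2), short waves are damped as by a Poisson kernel. Thus $K(\cdot,\alpha,t)$ is never a Gauss kernel, even if $\kappa_+=\kappa_-$.
\end{remark}

Next, we state the stability theorem. We measure the perturbation by
\[
\omega(R):=\sup_{x\in\R^N}R^{-N}\int_{B_R(x)}|\phi|\,dy.
\]

\begin{theorem}\label{T2}
Let $\phi\in L^\infty(\R^N)$, and assume that $\omega(R)\to0$ as $R\to\infty$. Then, for all sufficiently large $t$,
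\begin{equation}\label{1.5}
\|u(t)-\bar u(t)\|_{L^\infty(\R^N)}\le C\omega(\sqrt t),\qquad
\sup_{x\in\Sigma(t)}|x_N-\alpha\sqrt t|\le C\sqrt t\,\omega(\sqrt t),
\end{equation}
and every line parallel to the $x_N$-axis meets $\Sigma(t)$. The constant $C$ depends only on $N$, $\ell$, $\kappa_\pm$ and $w_\pm$.
\end{theorem}
For example, if $\phi\in L^p\cap L^\infty$ with $1\le p<\infty$, the temperature converges at the rate $t^{-N/2p}$. The rates in \eqref{1.5} cannot be improved (see Remark~\ref{R5}).
\medskip

Finally, we identify the leading term. Let $0\le\sigma\le N-1$. We assume that, for every $\delta>0$,
\begin{equation}\label{1.6}
\begin{aligned}
&\sup_{x'}\int_{B_R'(x')\times\R}|\phi|\,dy=O(R^{N-1-\sigma}),\\
&\sup_{x'}\int_{B_R'(x')\times\{|y_N|>\delta R\}}|\phi|\,dy=o(R^{N-1-\sigma})
\end{aligned}
\end{equation}
as $R\to\infty$. This holds with $\sigma=0$ if $|\phi(x)|\le g(x_N)$ for some $g\in L^1(\R)$, so no decay along the interface is needed. It holds with $\sigma=N-1$ if $\phi\in L^1(\R^N)$. Put
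\[
m(x'):=\int_\R\phi(x',x_N)\,dx_N,\qquad b(x',z,t):=\frac1J\int_{\R^{N-1}}K(x'-y',z,t)m(y')\,dy'.
\]

\begin{theorem}\label{T3}
Let $\phi\in L^\infty(\R^N)$ satisfy \eqref{1.6}. Then, as $t\to\infty$,
\begin{gather}
\sup_{x\in\R^N}\left|u(x,t)-\bar u\big(x_N+b(x',x_N/\sqrt t,t),\,t\big)\right|=o\big(t^{-\frac{1+\sigma}2}\big),\label{1.7}\\
\sup_{x\in\Sigma(t)}\left|x_N-\alpha\sqrt t+b(x',\alpha,t)\right|=o\big(t^{-\frac\sigma2}\big).\label{1.8}
\end{gather}
\end{theorem}

\begin{corollary}\label{C1}
Let $\phi\in L^\infty(\R^N)$.
\begin{enumerate}
\item[\rm(1)] If $\phi\in L^1(\R^N)$, then
\[
\sup_{x\in\Sigma(t)}\left|x_N-\alpha\sqrt t+\frac1J\Big(\int\phi\,dy\Big)K(x',\alpha,t)\right|=o\big(t^{-\frac{N-1}2}\big).
\]
\item[\rm(2)] Let $|\phi(x)|\le g(x_N)$ with $g\in L^1(\R)$, and let $b_*\in\R$. Then
\[
\lim_{t\to\infty}\sup_{x\in\Sigma(t)}|x_N-\alpha\sqrt t+b_*|=0
\]
if and only if the average of $m$ over $B_R'(x')$ tends to $Jb_*$ as $R\to\infty$, uniformly in $x'$.
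\end{enumerate}
\end{corollary}

\begin{remark}\rm
These results locate the whole set $\Sigma(t)$; they do not assert that it is smooth. The one-phase case $w_-=0$ and undercooled liquids are not covered.
\end{remark}

The linearization of \eqref{S} at $\bar w$ is a heat equation with a dynamical condition on the moving plane. For a fixed half-space with a dynamical boundary condition, Ishige, Katayama and Kawakami \cite{IKK} represented the fundamental solution by superposing tangential Gauss kernels whose time variable mixes the interior and boundary diffusivities. We use a representation of this type, \eqref{1.4}, for two phases and a moving plane.

Linearization by compactness near a flat interface was used by De Silva, Forcillo and Savin \cite{DFS} for the local regularity of one-phase solutions; see \cite{ACS} for the two-phase regularity theory. Their compactness comes from a Harnack inequality. Ours comes from an identity of relative entropy type (cf.\ \cite{Da}) and from half-relaxed limits \cite{BP}, and it applies directly to weak solutions.
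\medskip

Section~2 collects the known facts on \eqref{S} and introduces the linearized problem. Theorem~\ref{T1} is proved in Section~3, and the linearization is justified in Section~4. Section~5 contains the proofs of Theorems~\ref{T2} and \ref{T3} and Corollary~\ref{C1}.

\section{Preliminaries}
The letters $c$ and $C$ stand for positive constants that may vary. We use the following classical facts; see \cite{Va,DEV} for (S1), \cite{AL,Ca} for (S2) and (S3), \cite{CE,Di} for (S4), and \cite{Fr,Va} for (S5).
\begin{enumerate}
\item[(S1)] Problem \eqref{S} has a unique bounded distributional solution. It satisfies $\|w\|_\infty\le\|w_0\|_\infty$, $w\in C([0,\infty);L^1_{\rm loc})$ and $\nabla u\in L^2_{\rm loc}$. For $R>0$, the function $w(Rx,R^2t)$ also solves the equation.
\item[(S2)] Let $F$ be nondecreasing, Lipschitz and piecewise $C^1$, and let $B'=F\circ\beta$ and $G'=F$. Then $\partial_tB(w)=\Delta G(u)-F'(u)|\nabla u|^2$ in $\mathcal D'$.
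\item[(S3)] Any two solutions satisfy $\partial_t|w-\tilde w|\le\Delta|u-\tilde u|$ in $\mathcal D'$.
\item[(S4)] For $t_0>0$, the function $u$ is uniformly continuous on $\R^N\times[t_0,\infty)$. Its modulus of continuity depends only on $t_0$, $\|w_0\|_\infty$, $N$ and $\beta$.
\item[(S5)] Let $Q=B_r(x)\times(t_1,t_2)$ with $t_1>0$. Let $\tilde w$ be bounded, let $\tilde u=\beta(\tilde w)$ be Lipschitz on $\overline Q$, and let $\partial_t\tilde w\ge\Delta\tilde u$ in $\mathcal D'(Q)$. If $u<\tilde u$ on the parabolic boundary of $Q$, then $u\le\tilde u$ in $Q$. The same holds with all inequalities reversed.
\end{enumerate}

Let $\psi\ge0$ be smooth, with $(\psi+|\nabla\psi|+|\nabla^2\psi|)|w-\bar w|$ integrable on $\R^N\times(0,t)$. Then (S3) gives
\begin{equation}\label{2.1}
\int\psi|w(t)-\bar w(t)|\,dx\le\int\psi|\phi|\,dx+\kappa\int_0^t\!\!\int(\Delta\psi)_+|w-\bar w|\,dx\,d\tau.
\end{equation}
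Take $\psi=(1+|x-x_0|^2/R^2)^{-N}$, for which $|\Delta\psi|\le CR^{-2}\psi$. Gronwall's inequality and a covering argument yield
\begin{equation}\label{2.2}
\sup_{x_0}R^{-N}\int_{B_R(x_0)}|w(t)-\bar w(t)|\,dx\le C\omega(R),\qquad 0\le t\le2R^2.
\end{equation}
We also note that
\begin{equation}\label{2.3}
\omega(R/2)\le2^N\omega(R),\qquad\omega(R')\le C\omega(R)\quad\mbox{for }R'\ge R.
\end{equation}

Next, we introduce the linearized problem in the variables $(x',z,t)$, where $z=x_N/\sqrt t$. Let $a(z):=\kappa_\pm$ for $\pm(z-\alpha)>0$, and $a(\alpha):=0$. Let $\mu:=dW$. This measure has total mass $J$ and an atom of mass $\ell$ at $\alpha$. By \eqref{1.1},
\begin{equation}\label{2.4}
a\,d\mu=U'\,dz,\qquad U''=-\frac z2\,\mu\quad\mbox{in }\mathcal D'(\R).
\end{equation}
Let $\cL$ be the self-adjoint operator in $L^2(\mu)$ such that $-\cL$ has the form $\int U'f'g'\,dz$. The form domain $\mathcal V$ consists of the locally absolutely continuous $f$ with $\int U'(f^2+f'^2)\,dz<\infty$. Explicitly,
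\begin{equation}\label{2.5}
\begin{aligned}
\cL f&=\kappa_\pm f''-\frac z2f'\quad\mbox{for }\pm(z-\alpha)>0,\\
\ell\,\cL f(\alpha)&=p_+f'(\alpha+)-p_-f'(\alpha-).
\end{aligned}
\end{equation}
The linearized problem is
\begin{equation}\tag{LS}\label{LS}
\partial_th=t^{-1}\cL h+a(z)\Delta'h,
\end{equation}
where $\Delta'$ is the Laplacian in $x'$. At $z=\alpha$ this is a dynamical interface condition. Put $d\nu:=dx'\,d\mu(z)$ and
\[
\cE_t(f,g):=\iint U'(z)\left(t^{-1}\partial_zf\,\partial_zg+\nabla'f\cdot\nabla'g\right)dx'\,dz.
\]
We call $h\in L^2_{\rm loc}(I;H^1_{\rm loc}(\R^N))$ a weak solution of \eqref{LS} on an open interval $I\subset(0,\infty)$ if
\begin{equation}\label{2.6}
\int_I\!\int h\,\partial_t\psi\,d\nu\,dt=\int_I\cE_t(h,\psi)\,dt\qquad\mbox{for all }\psi\in C_c^\infty(\R^N\times I).
\end{equation}
On $z=\alpha$, $h$ is understood as a trace.

\begin{lemma}\label{L21}
Every weak solution of \eqref{LS} has a continuous representative.
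\end{lemma}
{\bf Proof.}
Use the time $\tau=\log t$, and let $g$ be a weak solution of
$\partial_\tau g=\cL g+e^\tau a\Delta'g+af$
with $f\in L^2_{\rm loc}$. For boxes $Q'\Subset Q$ we claim that
\begin{equation}\label{2.7}
\|\nabla g\|_{L^2(Q')}\le C\left(\|g\|_{L^2(Q)}+\|f\|_{L^2(Q)}\right),
\end{equation}
where all norms refer to Lebesgue measure. Test the equation with $\chi^4g$, where $\chi$ is a cut-off function, using Steklov averages. The only term not present in the usual Caccioppoli inequality is
\[
2\ell\int_{\{z=\alpha\}}\chi^3|\partial_\tau\chi|g^2\le C\int|\partial_z(\chi^3g^2)|\le C\int\left(\chi^2g^2+\chi^3|g||\partial_zg|\right).
\]
It is absorbed by Young's inequality, and \eqref{2.7} follows.

Applying \eqref{2.7} repeatedly to difference quotients in $x'$, we see that every derivative $g=\partial_{x'}^\gamma h$ is a weak solution. In particular, $\partial_\tau g=\cL g+af$ with $f=e^\tau\Delta'g\in L^2_{\rm loc}$. Mollify this equation in $\tau$ and test it with $\chi^2\partial_\tau g$. This gives
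\[
\iint\chi^2(\partial_\tau g)^2\,d\nu\,d\tau\le C\int_Q\left(|\partial_zg|^2+f^2\right),
\]
so that $\partial_\tau g\in L^2_{\rm loc}$. Now \eqref{2.7}, applied to difference quotients of $g$ in $\tau$, gives $\partial_z\partial_\tau g\in L^2_{\rm loc}$. Hence $\partial_\tau^i\partial_z^j\partial_{x'}^\gamma h\in L^2_{\rm loc}$ for $i,j\le1$ and all $\gamma$. By the Sobolev embedding in each variable separately, $h$ is continuous. $\Box$

\section{Proof of Theorem~\ref{T1}}
Let $(Z_\tau)$ be the diffusion on $\R$ generated by $\cL$, that is, the one with scale density $1/U'$ and speed measure $\mu$ (see \cite{IM,FOT}). It is recurrent, and reversible with respect to $\mu$. Its semigroup $P_r$ maps bounded Borel functions to continuous functions. Since $U'$ is a Gaussian weight at infinity, $\mathcal V$ is compactly embedded in $L^2(\mu)$, and $\cL$ has a spectral gap. Since $\mathcal V$ is also embedded in $C([-M,M])$ for every $M>0$, it follows that
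\begin{equation}\label{3.1}
\sup_{|z|\le M}\left|P_rf(z)-\frac1J\int f\,d\mu\right|\le C_Me^{-cr}\sup|f|,\qquad r\ge1.
\end{equation}
We write $\E_z$ for the expectation when $Z_0=z$, and $\theta_\tau$ for the time shift. We define $\rho_z$ to be the law, when $Z_0=z$, of
\[
A:=\int_0^\infty e^{-\tau}a(Z_\tau)\,d\tau\in[0,\kappa].
\]
{\bf Proof of Theorem~\ref{T1}.}
\underline{Step 1.} We compute the moments, by Kac's method. Let $\pm(z-\alpha)>0$, and let $\mathsf T$ be the hitting time of $\alpha$. Then
$A-\kappa_\pm=e^{-\mathsf T}(A\circ\theta_{\mathsf T}-\kappa_\pm)$.
An integration by parts shows that $I_{2n-1}^\pm$ is a bounded solution of $\kappa_\pm f''-\frac z2f'=nf$ on the half-line $\pm(z-\alpha)>0$. Hence
\[
\E_ze^{-n\mathsf T}=I^\pm_{2n-1}(z)/I^\pm_{2n-1}(\alpha),
\]
and \eqref{1.3} follows from the strong Markov property. In particular, $z\mapsto\rho_z$ is weakly continuous.

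Put $M_n(z):=\E_zA^n$. Since
\[
A^n=n\int_0^\infty e^{-n\tau}a(Z_\tau)(A\circ\theta_\tau)^{n-1}\,d\tau,
\]
we have $(n-\cL)M_n=naM_{n-1}$. At the atom $\alpha$ this reads
\[
\ell nM_n(\alpha)=p_+M_n'(\alpha+)-p_-M_n'(\alpha-).
\]
To compute the right-hand side, expand $s^n$ in powers of $s-\kappa_\pm$, and use \eqref{1.3} together with $(I_j^\pm)'=\mp I_{j+1}^\pm$. The result is \eqref{1.2}.

The coefficient of the $n$-th moment in \eqref{1.2} is $\ell n+q_n^++q_n^->0$. Thus \eqref{1.2} and \eqref{1.3} determine all moments, and hence the measures.
\smallskip

\noindent\underline{Step 2.} Put $f_\lambda(z):=\E_ze^{-\lambda A}$. We prove that
\begin{equation}\label{3.2}
\sup_zf_\lambda(z)\le Ce^{-c\sqrt\lambda},\qquad f_\lambda(\alpha)\ge ce^{-C\sqrt\lambda},\qquad\lambda\ge0.
\end{equation}
The operator $S_\lambda:=e^{\cL-\lambda a}$ preserves positivity. The Feynman--Kac formula and the Markov property at time $1$ give, $\mu$-a.e.,
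\begin{equation}\label{3.3}
f_{e\lambda}\le S_\lambda1,\qquad f_\lambda\ge S_\lambda f_{\lambda/e}.
\end{equation}

Let $\psi:=1+e^{-\sqrt\lambda|z-\alpha|}$. By \eqref{2.5}, the function $(\cL-\lambda a)\psi$ is at most $-\kappa_\pm\lambda+C\sqrt\lambda$ for $z\ne\alpha$, and it equals $-(p_++p_-)\sqrt\lambda/\ell$ at $\alpha$. For large $\lambda$ we therefore have $(\cL-\lambda a)\psi\le-c\sqrt\lambda\,\psi$, so that
$S_\lambda1\le S_\lambda\psi\le2e^{-c\sqrt\lambda}$.
As $f_\lambda$ is continuous, the first bound in \eqref{3.2} follows.

Let $\psi_\lambda:=(1-\sqrt\lambda|z-\alpha|)_+^2$. The function $(\cL-\lambda a)\psi_\lambda$ is at least $\kappa_\pm\lambda-C\sqrt\lambda$ for $0<|z-\alpha|<\lambda^{-1/2}$, and it equals $-2(p_++p_-)\sqrt\lambda/\ell$ at $\alpha$. Hence there is $\lambda_0$ such that
$S_\lambda\psi_\lambda\ge e^{-C\sqrt\lambda}\psi_\lambda$ for $\lambda\ge\lambda_0$.
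Moreover, $\psi_{\lambda/e}\ge\psi_\lambda$, and $f_\lambda\ge e^{-\kappa\lambda_0}$ for $\lambda\le\lambda_0$. Iterating \eqref{3.3}, we obtain
\[
f_\lambda\ge e^{-\kappa\lambda_0}\exp\Big(-C\sum_{j\ge0}\sqrt{\lambda e^{-j}}\Big)\psi_\lambda.
\]
Evaluation at the atom $\alpha$ gives the second bound.
\smallskip

\noindent\underline{Step 3.} Since $\widehat K(\xi,\alpha,t)=f_{t|\xi|^2}(\alpha)$, assertion (2) follows from \eqref{3.2}. Furthermore, for every integer $k\ge1$,
\[
\sup_z\int s^{-k}\,d\rho_z(s)=\sup_z\frac1{(k-1)!}\int_0^\infty\lambda^{k-1}f_\lambda(z)\,d\lambda<\infty.
\]
Together with the weak continuity of $\rho_z$, this gives assertion (1). $\Box$
\medskip

We also need solutions of the problem adjoint to \eqref{LS}. Fix $g_1\in C_c^\infty(\R^{N-1})$ and $g_2\in C_c^\infty(\R)$. For $0<t\le1$, define
\begin{align*}
\varphi(x',z,t)&:=\E_z\left[(e^{A_t\Delta'}g_1)(x')\,g_2(Z_{\log(1/t)})\right],\qquad
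A_t:=t\int_0^{\log(1/t)}e^\tau a(Z_\tau)\,d\tau,\\
\varphi_0(x')&:=\frac1J\int K(y'-x',z,1)\,g_1(y')g_2(z)\,d\nu(y',z).
\end{align*}
Put $\varpi(x'):=(1+|x'|^2)^{-N}$.

\begin{lemma}\label{L31}
Let $0<t_0<1$.
\begin{enumerate}
\item[\rm(1)] The function $\varphi(t)$ is continuous, and $\varphi(1)=g_1g_2$. The functions $\varphi$, $\varphi_0$ and all their $x'$-derivatives decay rapidly in $x'$, uniformly in $(z,t)$.
\item[\rm(2)] We have $\varphi\in H^1(t_0,1;L^2(\nu))$ and $\int_{t_0}^1\cE_t(\varphi,\varphi)\,dt<\infty$. For a.e.\ $t$ and all compactly supported $\psi\in H^1(\R^N)$,
\[
\int\psi\,\partial_t\varphi\,d\nu=\cE_t(\varphi,\psi).
\]
Moreover, $|\partial_z\varphi|\le C\varpi$ for $t_0\le t\le1$ and large $|z|$.
\item[\rm(3)] For every $M>0$, $\ \sup_{x',\,|z|\le M}|\varphi(x',z,t)-\varphi_0(x')|/\varpi(x')\to0$ as $t\to0$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
The decay in $x'$ holds because $0\le A_t,A\le\kappa$. Let $t<\delta\le1$. The part of $A_t$ accumulated before time $\log(\delta/t)$ is at most $\kappa(\delta-t)$. By the Markov property,
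\begin{equation}\label{3.4}
\left|\varphi(x',z,t)-P_{\log(\delta/t)}[\varphi(x',\cdot,\delta)](z)\right|\le C(\delta-t)\varpi(x').
\end{equation}
Letting $\delta\downarrow t$ shows that $\varphi(t)$ is continuous. This proves (1).

By the Feynman--Kac formula, $\widehat\varphi(\xi,z,t)=\widehat g_1(\xi)f(z,t)$, where
\[
\partial_tf+t^{-1}\cL f=|\xi|^2af,\qquad f(1)=g_2,\qquad|f|\le\sup|g_2|.
\]
As $\cL$ is self-adjoint and $g_2\in\mathcal V$, the norm of $f$ in $H^1(t_0,1;L^2(\mu))\cap C([t_0,1];\mathcal V)$ is at most $C(1+|\xi|^2)$. This gives the first two claims in (2). In the variables $(x,t)$ and for large $|x_N|$, we have $\partial_t\varphi+\kappa_\pm\Delta\varphi=0$ and $\varphi(1)=0$. Extend $\varphi$ there by zero to $t>1$. The interior gradient estimate then gives the bound on $\partial_z\varphi$.

Finally, reversing the stationary process on $[0,\log(1/\delta)]$, we find
\[
\int\varphi(x',z,\delta)\,d\mu(z)=\int g_2(z)\,\E_z\big[(e^{A^\delta\Delta'}g_1)(x')\big]\,d\mu(z),
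\]
where $A^\delta:=\int_0^{\log(1/\delta)}e^{-\tau}a(Z_\tau)\,d\tau$. Since $0\le A-A^\delta\le\kappa\delta$, the right-hand side differs from $J\varphi_0(x')$ by at most $C\delta\varpi(x')$. Assertion (3) follows from \eqref{3.1} and \eqref{3.4} by letting first $t\to0$ and then $\delta\to0$. $\Box$

\section{Linearization at Neumann's solution}
Let $F:=U^{-1}$. This function is locally Lipschitz on $(u_-,u_+)$. Since $\bar u$ has a corner on its interface, we describe a nearby solution as a variable translate of $\bar u$. We use the same letter for a function of $(x,t)$ and for the corresponding function of $(x',z,t)$.

\begin{proposition}\label{P41}
Let $I\subset(0,\infty)$ be an open interval, let $w_n$ be solutions of \eqref{S}, and let $0<\epsilon_n\to0$. Put
\[
f_n:=\frac{w_n-\bar w}{\epsilon_n},\qquad v_n:=\frac{u_n-\bar u}{\epsilon_n},\qquad h_n:=\frac{\sqrt t\,F(u_n)-x_N}{\epsilon_n},
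\]
so that $u_n=\bar u(x_N+\epsilon_nh_n,t)$. Assume that $\limsup_n\|v_n\|_{L^\infty(\R^N\times I')}<\infty$ for every compact $I'\subset I$. Then, along a subsequence, $h_n$ converges locally uniformly in $\R^N\times I$ to a continuous weak solution $h$ of \eqref{LS}. Moreover, $v_n\to h\,\partial_{x_N}\bar u$ a.e., and
\begin{equation}\label{4.1}
\int f_n(t)\psi\,dx\to\int h(t)\psi\,d\nu\qquad\mbox{for all }t\in I\mbox{ and }\psi\in C_c(\R^N).
\end{equation}
\end{proposition}
{\bf Proof.}
All arguments are local. On a given compact set and for large $n$, the values of $u_n$ and $\bar u$ lie in a fixed compact subinterval of $(u_-,u_+)$. So $h_n$ is defined and continuous there, and $|h_n|\le M$ for some $M$. Write
\[
w_n=\frac{\max\{u_n,0\}}{\kappa_+}+\frac{\min\{u_n,0\}}{\kappa_-}+\ell\chi_n,
\]
and define $\bar\chi$ in the same way. Then $0\le\chi_n\le1$ and
\begin{equation}\label{4.2}
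\chi_n=1\ \mbox{ if }\ x_N+\epsilon_nh_n>\alpha\sqrt t,\qquad
\chi_n=0\ \mbox{ if }\ x_N+\epsilon_nh_n<\alpha\sqrt t.
\end{equation}
In particular, $\chi_n=\bar\chi$ outside the layer $|x_N-\alpha\sqrt t|\le M\epsilon_n$. Let $\Sigma_*:=\{(x,t):x_N=\alpha\sqrt t\}$.
\smallskip

\noindent\underline{Step 1.} We prove that $\nabla h_n$ is bounded in $L^2_{\rm loc}$. Let $B'=F\circ\beta$ and $G'=F$. The derivative of $B(W(z))$ is the measure $z\mu$. By \eqref{2.4}, $U'+B(W)/2$ is therefore a constant $c_0$. Put $\Pi:=c_0-B/2$. Then $\Pi(w)=1/F'(\beta(w))$ if $\beta(w)\ne0$. On $[0,\ell]$ the function $\Pi$ is affine, with $\Pi(0)=p_-$ and $\Pi(\ell)=p_+$. Hence $\Pi(w_n)\ge c>0$ locally.

We drop the index $n$ from $w_n$ and $u_n$, and we put $H:=\sqrt t\,F(u)-x_N=\epsilon_nh_n$ and
\begin{align*}
\eta_1&:=\sqrt t\,(B(w)-B(\bar w))-x_N(w-\bar w)=\int_{\bar w}^w\big(\sqrt t\,F(\beta(r))-x_N\big)\,dr,\\
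\eta_2&:=\sqrt t\,(G(u)-G(\bar u))-x_N(u-\bar u)=\int_{\bar u}^u\big(\sqrt t\,F(r)-x_N\big)\,dr.
\end{align*}
By (S2), we have $\partial_t\eta_1-\Delta\eta_2=D[\bar w]-D[w]$, where
\[
D[w]:=\sqrt t\,F'(u)|\nabla u|^2-2\partial_{x_N}u+\frac{\Pi(w)}{\sqrt t}.
\]
Expanding the square, we see that $D[w]=t^{-1/2}\Pi(w)|\nabla H|^2$ on $\{u\ne0\}$. This also holds a.e.\ on $\{u=0\}$, where $\nabla u=0$ and $|\nabla H|=1$. The same computation gives $D[\bar w]=0$. We arrive at the identity
\begin{equation}\label{4.3}
\partial_t\eta_1-\Delta\eta_2=-\frac{\Pi(w)}{\sqrt t}\,|\nabla H|^2.
\end{equation}
Since $\sqrt t\,F(\bar u)=x_N$, we have $0\le\eta_1\le|H||w-\bar w|$ and $0\le\eta_2\le|H||u-\bar u|$. By \eqref{4.2}, both functions are $O(\epsilon_n^2)$ in $L^1_{\rm loc}$. Testing \eqref{4.3} with a cut-off function proves the claim.
\smallskip

\noindent\underline{Step 2.} We identify the weak limit. Along a subsequence, $h_n\rightharpoonup h$ in $L^2_{\rm loc}(I;H^1_{\rm loc})$, and the traces on $\Sigma_*$ converge weakly in $L^2_{\rm loc}$. On a compact set disjoint from $\Sigma_*$, the functions $v_n$ are bounded solutions of $\partial_tv=\kappa_\pm\Delta v$ for large $n$. Passing to a further subsequence, we obtain $h_n\to h$ and $v_n\to h\,\partial_{x_N}\bar u$ locally uniformly off $\Sigma_*$.

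For fixed $(x',t)$, let $o_n$ be the oscillation of $h_n$ across the layer. By \eqref{4.2}, the quantity $\epsilon_n^{-1}\int(\chi_n-\bar\chi)\,dx_N$ lies between the minimum and the maximum of $h_n$ across the layer. Therefore
\begin{equation}\label{4.4}
\left|\frac1{\epsilon_n}\int(\chi_n-\bar\chi)\,dx_N-h_n|_{\Sigma_*}\right|\le o_n\le(2M\epsilon_n)^{\frac12}\Big(\int_{\rm layer}|\partial_{x_N}h_n|^2\,dx_N\Big)^{\frac12}.
\end{equation}
By Step 1, $o_n\to0$ in $L^2_{\rm loc}(dx'\,dt)$. Also $\int|\chi_n-\bar\chi|\,dx_N\le2M\epsilon_n$. Consequently $f_n\,dx\,dt\to h\,d\nu\,dt$ in $\mathcal D'$.

We now pass to the limit in $\partial_tf_n=\Delta v_n$. In the variables $(x',z,t)$ this gives, for every test function $\psi$,
\[
\iint h\Big(\partial_t\psi-\frac z{2t}\partial_z\psi\Big)d\nu\,dt+\iiint U'h\left(t^{-1}\partial_z^2\psi+\Delta'\psi\right)dx'\,dz\,dt=0.
\]
By \eqref{2.4},
\[
\int U'h\,\partial_z^2\psi\,dz=-\int U'\partial_zh\,\partial_z\psi\,dz+\frac12\int zh\,\partial_z\psi\,d\mu.
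\]
Thus \eqref{2.6} holds, and $h$ is continuous by Lemma~\ref{L21}.
\smallskip

\noindent\underline{Step 3.} We prove that the convergence is uniform across $\Sigma_*$. Let
\[
h^*(X):=\limsup_{n\to\infty,\ Y\to X}h_n(Y).
\]
This function is upper semicontinuous and equals $h$ off $\Sigma_*$. Suppose that $h^*(X_0)>h(X_0)$ at some $X_0\in\Sigma_*$. Then there is $\gamma>0$ such that $h\le h^*(X_0)-\gamma$ in a neighborhood of $X_0$. On $\Sigma_*$ near $X_0$, maximize
\[
h^*-\Lambda_0\left(|x'-x_0'|^2+|t-t_0|^2\right)
\]
with $\Lambda_0$ large. We obtain a point $X_1\in\Sigma_*$ in the interior of that neighborhood, with $h^*(X_1)\ge h^*(X_0)$. We also obtain a quadratic polynomial $\psi(x',t)$ such that $h^*-\psi$, restricted to $\Sigma_*$, has the strict local maximum $0$ at $X_1$.

Let $k(d):=\Lambda_1|d|+\Lambda_2d^2$, where $\Lambda_1,\Lambda_2>0$ are chosen below. Off $\Sigma_*$ we have $h^*=h\le\psi(X_1)-\gamma$. So, whatever $\Lambda_1$ and $\Lambda_2$ are, every sufficiently small cylinder $Q$ centered at $X_1$ satisfies
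\[
h^*<\psi-k(x_N-\alpha\sqrt t)\quad\mbox{on }\overline Q\setminus\{X_1\}.
\]
By compactness, there is $\delta\in(0,1)$ such that $h_n\le\psi-k(x_N-\alpha\sqrt t)-2\delta$ on the parabolic boundary of $Q$ for large $n$. With $\epsilon=\epsilon_n$, define
\[
d:=x_N-\alpha\sqrt t+\epsilon(\psi-\delta),\qquad
\tilde h:=\psi-\delta-k(d),\qquad
\tilde w:=\bar w(x_N+\epsilon\tilde h,t),
\]
and $\tilde u:=\beta(\tilde w)$. For large $n$ we have $h_n<\tilde h$, that is, $u_n<\tilde u$, on the parabolic boundary. Since $x_N+\epsilon\tilde h-\alpha\sqrt t=d-\epsilon k(d)$, the interface of $\tilde w$ is $\{d=0\}$.

We check that $\tilde w$ is a supersolution. The singular part of $\partial_t\tilde w-\Delta\tilde u$ is the Dirac measure of $d$ multiplied by
\begin{multline*}
\ell\,\partial_td-\frac{|\nabla d|^2}{\sqrt t}\big(p_+(1-\epsilon\Lambda_1)-p_-(1+\epsilon\Lambda_1)\big)\\
=\epsilon\Big(\ell\,\partial_t\psi+\Lambda_1\frac{p_++p_-}{\sqrt t}\Big)+O(\epsilon^2),
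\end{multline*}
where we used \eqref{1.1}. Fix $\Lambda_1$ so that the last bracket exceeds $1$ near $X_1$. On $\{\pm d>0\}$ we have
\[
\partial_t\tilde w-\Delta\tilde u=\partial_{x_N}^2\bar u\,\big(1-|e_N+\epsilon\nabla\tilde h|^2\big)+\epsilon\,\partial_{x_N}\bar u\,\big(\kappa_\pm^{-1}\partial_t\tilde h-\Delta\tilde h\big),
\]
where the derivatives of $\bar u$ are evaluated at $(x_N+\epsilon\tilde h,t)$. As long as $2\Lambda_2|d|\le1$, we have
\[
|\nabla\tilde h|+|\partial_t\tilde h|\le C,\qquad-\Delta\tilde h\ge2\Lambda_2-C,
\]
with $C$ independent of $\Lambda_2$. Since $\partial_{x_N}\bar u\ge c>0$ near $X_1$, it follows that $\partial_t\tilde w-\Delta\tilde u\ge\epsilon(2c\Lambda_2-C)$ there. Fix $\Lambda_2$ so that this is positive, and then take $Q$ so small that $2\Lambda_2|d|\le1$ in $Q$ for large $n$.

Now (S5) gives $h_n\le\tilde h$ in $Q$ for large $n$. Hence $h^*(X_1)\le\psi(X_1)-\delta$, a contradiction. We conclude that $h^*\le h$. The same argument with $\tilde h=\psi+\delta+k(d)$ and $d=x_N-\alpha\sqrt t+\epsilon(\psi+\delta)$ shows that the lower relaxed limit is at least $h$. Thus $h_n\to h$ locally uniformly. In particular $o_n\to0$ locally uniformly, and \eqref{4.1} follows from the first inequality in \eqref{4.4}. $\Box$

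\section{Proof of Theorems~\ref{T2} and \ref{T3}}
{\bf Proof of Theorem~\ref{T2}.}
We may assume that $\phi\not\equiv0$, so that $\omega>0$. Put
\[
E(t):=\sup_{s\ge t}\|u(s)-\bar u(s)\|_\infty.
\]
By (S4), the functions $u(Rx,R^2)-\bar u(x_N,1)$, $R>0$, are uniformly equicontinuous. By \eqref{2.2}, their $L^1$ norms on unit balls tend to zero uniformly as $R\to\infty$. Hence $E(t)\to0$ as $t\to\infty$.
\smallskip

\noindent\underline{Step 1.} For any solution of \eqref{S}, set
\[
\epsilon:=\sup_{1/4\le t\le2}\|u(t)-\bar u(t)\|_\infty,\qquad
\Theta:=\sup_{1/4\le t\le2}\ \sup_{x_0}\int_{B_1(x_0)}|u(t)-\bar u(t)|\,dx.
\]
We claim that there are $\epsilon_0,C_0>0$, depending only on $N$, $\ell$, $\kappa_\pm$ and $w_\pm$, such that
\begin{equation}\label{5.1}
\|u(1)-\bar u(1)\|_\infty\le2^{-N-1}\epsilon+C_0\Theta\qquad\mbox{if }\epsilon\le\epsilon_0.
\end{equation}
If not, there are solutions $w_n$ and points $x_n$ with
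\[
0<\epsilon_n\to0,\qquad\Theta_n/\epsilon_n\to0,\qquad|v_n(x_n,1)|\ge2^{-N-1},
\]
in the notation of Proposition~\ref{P41}. After a translation, $x_n=(0,z_n)$.

Suppose that a subsequence of $z_n$ is bounded. Apply Proposition~\ref{P41} with $I=(1/4,2)$. Since $v_n\to0$ in $L^1_{\rm loc}$, the limit is $h=0$. Then $|v_n(x_n,1)|\le C|h_n(x_n,1)|\to0$ along a subsequence, a contradiction.

Suppose instead that $|z_n|\to\infty$. For large $n$, the function $v_n$ solves $\partial_tv=\kappa_\pm\Delta v$ in $B_1(x_n)\times(1/4,2)$. The local $L^1$--$L^\infty$ estimate gives $|v_n(x_n,1)|\le C\Theta_n/\epsilon_n\to0$, again a contradiction.
\smallskip

\noindent\underline{Step 2.} Let $E(t/4)\le\epsilon_0$. For each $s\ge t$, apply \eqref{5.1} to the solution rescaled with $R=\sqrt s$. By \eqref{2.2} and \eqref{2.3},
\[
E(t)\le2^{-N-1}E(t/4)+C\omega(\sqrt t).
\]
By \eqref{2.3} again, the locally bounded function $e(t):=E(t)/\omega(\sqrt t)$ satisfies $e(t)\le\frac12e(t/4)+C$ for large $t$. Thus $\limsup_{t\to\infty}e(t)\le2C$, which proves the first estimate in \eqref{1.5}.

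On $\Sigma(t)$ we have $|U(x_N/\sqrt t)|\le E(t)$. Since $F$ is Lipschitz near $0$ and $F(0)=\alpha$, the second estimate follows. Finally, for large $t$ the continuous function $u(t)$ takes both signs on every line parallel to the $x_N$-axis. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T3}.}
Take any $t_n\to\infty$ and $x_n\in\R^N$. It suffices to prove the asserted estimates at $(x_n,t_n)$ along a subsequence. Put
\begin{gather*}
R_n:=\sqrt{t_n},\qquad\epsilon_n:=R_n^{-1-\sigma},\qquad z_n:=x_{n,N}/R_n,\\
w_n(x,t):=w(x_n'+R_nx',R_nx_N,t_nt).
\end{gather*}
By \eqref{1.6}, $\omega(R)=O(R^{-1-\sigma})$. So Theorem~\ref{T2} allows us to apply Proposition~\ref{P41} with $I=(0,\infty)$. Let $h$ be the limit. Set
\[
m_n(x'):=\int f_n(x,0)\,dx_N=R_n^\sigma\,m(x_n'+R_nx').
\]
By \eqref{1.6}, $\sup_n\sup_{x'}\int_{B_1'(x')}|m_n|<\infty$. We may thus assume that $m_n$ converges vaguely to a signed measure $m_\infty$ with the same bound.
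\smallskip

\noindent\underline{Step 1.} We prove that, for $L>0$ and $0\le t\le2$,
\begin{equation}\label{5.2}
\int\varpi|f_n(t)|\,dx\le C,\qquad\int_{\{|x_N|\ge L\}}\varpi|f_n(t)|\,dx\le\frac{Ct}{L^2}+o(1),
\end{equation}
where $o(1)\to0$ as $n\to\infty$, for fixed $L$ and uniformly in $t$. For the first bound, use \eqref{2.1} with $\psi=\varpi(x')(1+x_N^2/M^2)^{-1}$, apply Gronwall's inequality, and let $M\to\infty$. For the second, take
\[
\psi=\varpi(x')\frac{x_N^2}{L^2+x_N^2}.
\]
Then $\Delta\psi\le C\psi+2L^{-2}\varpi$, and $\int\psi|f_n(0)|\,dx\to0$ by \eqref{1.6}. So Gronwall's inequality applies again. By \eqref{4.1} and \eqref{5.2}, we also have
\begin{equation}\label{5.3}
\int\varpi|h(t)|\,d\nu\le C,\qquad0<t\le2.
\end{equation}

\noindent\underline{Step 2.} We prove that
\begin{equation}\label{5.4}
h(x',z,1)=\frac1J\int K(x'-y',z,1)\,dm_\infty(y').
\end{equation}
Let $\varphi$ be as in Lemma~\ref{L31}. Let $\chi=\chi_1(x'/R)\chi_2(z/R)$, where $\chi_1$ and $\chi_2$ are cut-off functions equal to $1$ near the origin and $R$ is large. Test \eqref{2.6} with $\chi\varphi$, and test the equation for $\varphi$ with $\chi h$. This gives
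\begin{align*}
\frac d{dt}\int\chi h\varphi\,d\nu&=\cE_t(\varphi,\chi h)-\cE_t(h,\chi\varphi)\\
&=\iint h\Big\{U'(2\nabla'\chi\cdot\nabla'\varphi+\varphi\Delta'\chi)\\
&\qquad\qquad+t^{-1}\big(2U'\partial_z\chi\,\partial_z\varphi+\varphi\,\partial_z(U'\partial_z\chi)\big)\Big\}\,dx'\,dz.
\end{align*}
Recall that $|U''|\le C|z|U'$ for $z\ne\alpha$. By Lemma~\ref{L31}, the expression in braces is therefore bounded by $CU'\varpi$ for $t_0\le t\le1$. It tends to zero pointwise as $R\to\infty$. By \eqref{5.3} and dominated convergence, $\int h\varphi\,d\nu$ is independent of $t\in(0,1]$. Using \eqref{4.1}, \eqref{5.2} and the rapid decay of $\varphi$, we obtain
\begin{equation}\label{5.5}
\int h(1)g_1g_2\,d\nu=\lim_{n\to\infty}\int f_n(x,t)\,\varphi(x',x_N/\sqrt t,t)\,dx,\qquad0<t\le1.
\end{equation}

The equation $\partial_tf_n=\Delta v_n$ and \eqref{5.2} give
\[
\left|\int f_n(t)\varphi_0\,dx-\int m_n\varphi_0\,dx'\right|\le Ct.
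\]
Next, \eqref{5.2} with $L=M\sqrt t$ gives
\[
\limsup_{n\to\infty}\int|f_n(t)||\varphi(t)-\varphi_0|\,dx\le C\sup_{x',\,|z|\le M}\frac{|\varphi(t)-\varphi_0|}\varpi+\frac C{M^2}.
\]
Insert these bounds in \eqref{5.5}, and let $t\to0$ and then $M\to\infty$. By Lemma~\ref{L31}~(3),
\[
\int h(1)g_1g_2\,d\nu=\int\varphi_0\,dm_\infty.
\]
As $g_1$ and $g_2$ are arbitrary, \eqref{5.4} holds $\nu$-a.e. Both sides are continuous, so it holds everywhere.
\smallskip

\noindent\underline{Step 3.} Define
\[
b_n(z):=R_n^\sigma\,b(x_n',z,t_n)=\frac1J\int K(y',z,1)m_n(y')\,dy'.
\]
By Theorem~\ref{T1}~(1) and \eqref{5.4}, the functions $b_n$ are uniformly bounded, and $b_n\to h(0,\cdot,1)$ locally uniformly. The difference in \eqref{1.7} at $(x_n,t_n)$ is
\begin{equation}\label{5.7}
u_n(0,z_n,1)-U(z_n+\epsilon_nb_n(z_n)).
\end{equation}

If $z_n$ is bounded, then $u_n(0,z_n,1)=U(z_n+\epsilon_nh_n(0,z_n,1))$ and $h_n(0,z_n,1)-b_n(z_n)\to0$. So \eqref{5.7} is $o(\epsilon_n)$.

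If $|z_n|\to\infty$, then $U(z_n+\epsilon_nb_n(z_n))-U(z_n)=o(\epsilon_n)$. Moreover, $v_n$ solves a heat equation in $B_1((0,z_n))\times(1/2,2)$, and its $L^1$ norm there tends to zero by \eqref{5.2}. Hence $v_n(0,z_n,1)\to0$, and \eqref{5.7} is again $o(\epsilon_n)$. This proves \eqref{1.7}.

Finally, let $x_n\in\Sigma(t_n)$. Then $z_n\to\alpha$ by Theorem~\ref{T2}, and $z_n+\epsilon_nh_n(0,z_n,1)=\alpha$. Therefore
\[
R_n^\sigma\left(x_{n,N}-\alpha\sqrt{t_n}+b(x_n',\alpha,t_n)\right)=-h_n(0,z_n,1)+b_n(\alpha)\to0.
\]
This proves \eqref{1.8}. $\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{C1}.}
Let $\phi\in L^1$. The function $K(\cdot,\alpha,1)$ is bounded and uniformly continuous. By scaling and dominated convergence,
\[
\sup_{x'}\left|Jb(x',\alpha,t)-K(x',\alpha,t)\int m\,dy'\right|=o\big(t^{-\frac{N-1}2}\big).
\]
So assertion (1) follows from \eqref{1.8} with $\sigma=N-1$.

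In assertion (2), $m$ is bounded. Let $Y$ be the set of $f\in L^1(\R^{N-1})$ such that
\[
\left\|R^{1-N}f(\cdot/R)*(m-Jb_*)\right\|_\infty\to0\quad\mbox{as }R\to\infty.
\]
This is a closed subspace, invariant under translations and dilations. If $Y$ contains a function with nonzero integral, then the Fourier transforms of its elements have no common zero. In that case $Y=L^1$ by Wiener's theorem \cite[Theorem~9.4]{Rud}. Hence $K(\cdot,\alpha,1)\in Y$ if and only if the indicator function of $B_1'(0)$ belongs to $Y$.

Every line parallel to the $x_N$-axis meets $\Sigma(t)$ for large $t$. So, by \eqref{1.8} with $\sigma=0$, the interface converges as stated if and only if $K(\cdot,\alpha,1)\in Y$. Assertion (2) follows. $\Box$

\begin{remark}\label{R5}\rm
Consider the data $w_0(x)=\bar w_0(x_N+\gamma(x'))$ with $\gamma$ bounded. The initial interface is the graph $x_N=-\gamma(x')$, and $m=J\gamma$.

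(1) Let $\gamma=(1+|x'|)^{-\sigma}$ with $0\le\sigma<N-1$. Then \eqref{1.6} holds, and
\[
\sqrt t\,\omega(\sqrt t)\le Ct^{-\sigma/2},\qquad b(0,\alpha,t)\ge ct^{-\sigma/2}
\]
for large $t$. By \eqref{1.8}, the second estimate in \eqref{1.5} is attained up to a constant. So is the first, from which the second was derived. For $\sigma=N-1$, the same conclusion follows from Corollary~\ref{C1}~(1) whenever $\int\phi\,dy\ne0$.

(2) Let $\gamma=\sin\log\log(3+|x'|)$. By dominated convergence,
\[
b(0,\alpha,t)-\sin\log\log\sqrt t\to0\quad\mbox{as }t\to\infty.
\]
On the $x_N$-axis, the displacement of the interface from $\alpha\sqrt t$ therefore accumulates at every point of $[-1,1]$. Thus a bounded perturbation need not select a limiting translate of Neumann's solution. Permanent oscillations of this kind were found for the Allen--Cahn equation in \cite{MNT}.
\end{remark}

\end{document}
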